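\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{The number of limit key polynomials over a given valued field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a non-trivially valued field $K$ of any rank and characteristic, we compute the largest number of limit key polynomials of a valuation extending that of $K$ to $K(x)$. In rank one this replaces the bound $\omega\times\omega$ of Herrera, Mahboub, Olalla and Spivakovsky by the optimal bound for the given field. We also determine which answers occur for each finitely generated field. The main step is the construction, in equal and in mixed characteristic, of complete rank one fields whose finite extensions have bounded but non-trivial defect.
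\end{abstract}

\section{Introduction}

Let $(K,v)$ be a field with a non-trivial valuation, and let $\nu$ extend $v$ to the rational function field $K(x)$. Mac Lane \cite{ML} described $\nu$ by a sequence of key polynomials when $v$ is discrete of rank one. In the general theory, due to Vaqui\'e \cite{V1}, the sequence may be transfinite. Its members without an immediate predecessor are the limit key polynomials. They account for the defect \cite{V2,NN1}, and so matter for local uniformization.

For $v$ of rank one, Herrera, Mahboub, Olalla and Spivakovsky \cite{HMOS} bounded the order type of the sequence by $\omega\times\omega=\omega^2$, and by $\omega+1$ in residue characteristic zero. They also described the shape of limit key polynomials; that part of their work was pursued in \cite{MN,NN2}. Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e \cite{AGNR} showed that infinitely many limit key polynomials occur over the field of Puiseux series with coefficients in $\overline{\mathbb F}_p$. Here we ask for the best bound over an arbitrary, prescribed $(K,v)$.

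We first fix the terminology. Extend $\nu$ to $\bar K(x)$ and put
$$
E_m=\{\nu(x-a)\mid a\in\bar K,\ [K(a):K]\le m\},\qquad E_0=\emptyset .
$$
The {\bf level} of a non-constant polynomial is the maximum of $\nu(x-c)$ over its roots $c$. An element $a$ of degree $m$ is a {\bf key root} if $\nu(x-a)$ exceeds every element of $E_{m-1}$. Its minimal polynomial is then a {\bf key polynomial} and $m$ is a {\bf key degree}. By \cite[Proposition 3.1]{No} these are the key polynomials of \cite{NS}; see \cite{DMS} for the comparison with the earlier definitions.

A key degree $m\ge2$ is a {\bf limit degree} if $E_{m-1}$ has no maximum. It is {\bf bounded} if, in addition, $E_{m-1}$ has an upper bound in $vK$. Let $\ell(\nu)$ be the number of limit degrees, that is, the number of limit key polynomials or limit-depth of $\nu$. Let $\ell_b(\nu)$ be the number of bounded ones.

When $v$ has rank one, a {\bf complete sequence} of key polynomials consists of one block for each key degree $m$, in increasing order of $m$. The block is a finite sequence, or one of type $\omega$, of key polynomials of degree $m$ whose levels are strictly increasing and cofinal in $E_m$. It is infinite exactly when $E_m$ has no maximum.

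For a finite extension $L/K$ of valued fields, put
$$
\chi(L/K)=\frac{[L:K]}{(vL:vK)\,[Lv:Kv]} .
$$
Let $\hat K$ be the completion of $K$. Define $\lambda(K)\in\N_0\cup\{\infty\}$ to be the number of values other than $1$ taken by $\chi$ on the finite extensions of $\hat K$. In rank one, $\lambda(K)=0$ if the residue characteristic is zero; if it is $p>0$, then $p^{\lambda(K)}$ is the supremum of the defects of the finite extensions of $\hat K$. Put $\varepsilon(K)=0$ if $K$ is algebraically closed in $\hat K$, and $\varepsilon(K)=1$ otherwise. Our results are these.

\medskip
(1) In every rank, the maximum of $\ell_b(\nu)$ is $\lambda(K)$ and the maximum of $\ell(\nu)$ is $\lambda(K)+\varepsilon(K)$. In rank one, if $K$ is neither algebraically closed nor real closed, the greatest order type of a complete sequence is
$$
\omega\cdot(\lambda(K)+1)+\varepsilon(K)\quad\text{if }\lambda(K)<\infty,
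\qquad\qquad \omega^2\quad\text{if }\lambda(K)=\infty
$$
(Theorem \ref{main}).

\smallskip
(2) Let $K$ be an infinite finitely generated field of Kronecker dimension $d$ (the transcendence degree, plus one in characteristic zero). As $v$ varies, the set of values of $\lambda$ is $\{0\}$ if $d=1$, is $\{0,\infty\}$ if $d=2$, and is all of $\N_0\cup\{\infty\}$ if $d\ge3$ (Theorem \ref{fg}).
\medskip

Familiar fields with defect have infinite towers of defect extensions \cite{K2}, and one might expect $\omega$, $\omega+1$ and $\omega^2$ to be the only bounds in (1). By (2) this is true for function fields of surfaces and false in every higher dimension. The reason is that a complete rank one field can have defect and yet become defectless after a finite separable extension (Theorem \ref{bounded}).

In \S\ref{S2} we follow the character $\chi$ along the key degrees. The outcome, Proposition \ref{jump}, is a form of Vaqui\'e's formula \cite{V2} (see also \cite{Na,NN1}) and gives the upper bounds in (1). In \S\ref{S3} we show that they are attained. The use of nested balls around the generators of a tower follows the example of \cite{AGNR}.

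\S\ref{S4} is preparatory. It adapts the proof of Kuhlmann's characterization of defectless fields \cite[Theorem 1.2]{K3} to the fields we need, treating Artin--Schreier and Kummer extensions together (compare \cite{KR}). The main construction occupies \S\ref{S5}, and (2) is proved in \S\ref{S6}.

\medskip
\noindent{\bf Notation.} The value group, residue field and henselization of $K$ are written $vK$, $Kv$ and $K^h$. Its graded algebra is $\gr K$, and $\ini a$ is the initial form of $a\ne0$. We write $a\sim b$ if $v(a-b)>v(a)$. Non-zero homogeneous elements of $\gr K$ are invertible, and the denominator of $\chi(L/K)$ is $\dim_{\gr K}\gr L$. The character $\chi$ is multiplicative in towers and at least $1$. Over a henselian field it is the defect, a power of the residue characteristic exponent.

\section{Key degrees and the numerical character $\chi$}\label{S2}

In this section $x$ lies in an algebraically closed valued field containing $\hat K$, whose valuation is denoted by $v$. By amalgamation, every $\nu$ arises in this way. We allow $x$ to be algebraic; the definitions above still make sense, with $\infty$ as a possible value.

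\begin{lemma}\label{perturb}
Assume that $K$ is complete, and work in an algebraically closed extension in whose value group $vK$ is cofinal.
\begin{enumerate}
\item[(1)] For each $d$, the set of $y$ with $[K(y):K]\ge d$ is open.
\item[(2)] For each finite $L/K$ there is a separable $L'/K$ with $[L':K]=[L:K]$ and $\gr L'=\gr L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_d$ be linearly independent over $K$. Their span has the product topology \cite[VI, \S5, no.~2]{B}. Hence there is $\gamma\in vK$ with $v(\sum c_iy_i)\le\gamma+\min v(c_i)$ for all non-zero $(c_i)\in K^d$. If $v(y_i'-y_i)>\gamma$ for all $i$, it follows that
\begin{equation}\label{close}
\textstyle\sum c_iy'_i\sim\sum c_iy_i .
\end{equation}
Taking $y_i=y^{i-1}$ proves (1).

For (2), write $L=K(a_1,\dots,a_r)$, with $a_i$ of degree $d_i$ over $K(a_1,\dots,a_{i-1})$. There are separable $a_i'$, arbitrarily close to $a_i$, of degree at most $d_i$ over $K(a'_1,\dots,a'_{i-1})$. Indeed, the coefficients of the minimal polynomial of $a_i$ are polynomials in the preceding $a_j$. Replace these by the $a_j'$, perturb the result so that its discriminant is non-zero, and use continuity of roots. The monomials $\prod (a_i')^{e_i}$, $0\le e_i<d_i$, span $L'=K(a'_1,\dots,a'_r)$. Now apply \eqref{close} to the corresponding basis of $L$.
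\end{proof}

\begin{lemma}\label{completion}
The bounded limit degrees of $x$ over $K$ and over $\hat K$ coincide. If $x$ has an unbounded limit degree over $K$, then it is the last key degree, it has only one key root, and $\varepsilon(K)=1$.
\end{lemma}

\begin{proof}
An element of degree $m$ over $\hat K$ is a limit of elements of degree at most $m$ over $K$. So the sets $E_m$ formed over $K$ and over $\hat K$ are either both unbounded, or bounded and equal. This proves the first assertion.

Let $b$ be a key root whose degree $n$ is an unbounded limit degree. Then $v(x-b)>vK$. At most one element of $\bar K$ has this property, so $n$ is the last key degree and $b$ is unique. Moreover, $b$ is a limit of elements of degree less than $n$, so $[\hat K(b):\hat K]<n$ by Lemma \ref{perturb}. The coefficients of the minimal polynomial of $b$ over $\hat K$ are therefore algebraic over $K$ but not all in $K$.
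\end{proof}

For a key degree $m$, let $G_m$ be the $\gr K$-module generated by the $\ini f(x)$ with $0\ne f\in K[X]$ and $\deg f<m$. If $v(x-c)<v(x-a)$ then $x-c\sim a-c$. Hence
\begin{equation}\label{fix}
f(x)\sim f(a)\quad\text{if the level of $f$ is less than }v(x-a).
\end{equation}
In particular, $G_m=\gr K(a)$ for every key root $a$ of degree $m$, and
$$
\chi_m:=m/\dim_{\gr K}G_m=\chi(K(a)/K).
$$

\begin{proposition}\label{jump}
Let $m<n$ be consecutive key degrees. If $n$ is a limit degree, then $\chi_n=\frac nm\chi_m$. Otherwise $\chi_n=\chi_m$.
\end{proposition}

\begin{proof}
The set $E_m$ is cofinal in $E_{n-1}$. Suppose that it has no maximum. For each $f$ with $\deg f<n$, \eqref{fix} then applies to some key root $a$ of degree $m$. Thus $G_n=G_m$.

Now suppose that $\delta=\max E_{n-1}$ exists. Then $\delta=v(x-a)$ for a key root $a$ of degree $m$; let $Q$ be its minimal polynomial. Let $\mu$ be the Gauss valuation of $\bar K[X]$ with centre $a$ and $\mu(X-a)=\delta$. We have $\mu(X-c)=\min\{\delta,v(x-c)\}$. So $\mu(f)\le v(f(x))$, and $n$ is the least degree of an $f\in K[X]$ for which the inequality is strict.

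The graded algebra of $\mu$ is a polynomial ring over $\gr\bar K$ in the variable $\ini_\mu(X-a)$. In it $\ini_\mu Q$ is non-constant, whereas polynomials over $K$ of degree less than $m$ have constant initial forms. For $f=\sum f_iQ^i$ with $\deg f_i<m$ we get
$$
\mu(f)=\min_i\mu(f_iQ^i)=\min_i v\bigl(f_i(x)Q(x)^i\bigr).
$$
Thus $\mu(f)<v(f(x))$ exactly when the terms of least value give a homogeneous relation for $\xi=\ini Q(x)$ over $G_m$. Let $\alpha$ be the least degree of a non-trivial relation. Since $G_m=\gr K(a)$, we may take it monic and lift it to a polynomial of degree $\alpha m$. Hence $n=\alpha m$ and $G_n=\bigoplus_{i<\alpha}G_m\xi^i$.
\end{proof}

\section{Constructing valuations with many limit key polynomials}\label{S3}

\begin{proposition}\label{tower}
Let $K$ be complete. There is a tower $K=L_0\subset L_1\subset\cdots$ of finite separable extensions, with $\lambda(K)$ steps, along which $\chi(L_i/K)$ increases strictly.
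\end{proposition}

\begin{proof}
By Lemma \ref{perturb} (2), separable extensions give all the values of $\chi$. If these values are unbounded, successive composita provide an infinite tower. Assume that they are bounded. Then the immediate extension $K^h/K$ is finite.

Suppose first that $K=K^h$. In residue characteristic zero there is nothing to prove. In residue characteristic $p$, choose a finite Galois extension $N/K$ with the largest defect $p^n$, and let $M$ be the fixed field of a Sylow $p$-subgroup. Then $\chi(M/K)=1$ and $N/M$ is a tower of extensions of degree $p$. Along this tower $\chi$ takes each of the possible values $1,p,\dots,p^n$.

Suppose next that $g=[K^h:K]>1$, and let $N$ be the Galois closure of $K^h/K$. There are $g$ extensions of $v$ to $N$. They are pairwise incomparable, and all are henselian because they are conjugate. Let $w$ be their finest common coarsening. Two of them induce independent non-trivial henselian valuations on $Nw$, so $Nw$ is separably closed by F.~K.~Schmidt's theorem \cite[Theorem 4.4.1]{EP}.

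The valuation induced on $Kw$ has $g$ distinct extensions to $Nw$. Hence the finite extension $Nw/Kw$ is not purely inseparable. By the Artin--Schreier theorem, $Kw$ is real closed and $[Nw:Kw]=2$. Thus $g=2$ and $N=K^h$. Since $Nw$ is algebraically closed of characteristic zero, every finite extension of $N$ is totally ramified for $w$, hence for $v$. For finite $L/K$ we obtain $\chi(LN/K)=2$, so that $\chi(L/K)=2/[LN:L]\in\{1,2\}$. The required tower is $K\subset N$.
\end{proof}

We shall use twice more the fact that the generators of a finite simple extension $L/K$ are dense in $L$. To see it, let $b$ be a generator and $a\in L$. The line $a+Kb$ meets each of the finitely many proper intermediate fields in at most one point.

\begin{theorem}\label{main}
Let $(K,v)$ be a non-trivially valued field, $\lambda=\lambda(K)$ and $\varepsilon=\varepsilon(K)$. As $\nu$ runs over the extensions of $v$ to $K(x)$,
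$$
\max\ell_b(\nu)=\lambda,\qquad \max\ell(\nu)=\lambda+\varepsilon .
$$
Both maxima are attained, even when $\lambda=\infty$.

If $v$ has rank one, every complete sequence has order type at most $\omega\cdot(\lambda+1)+\varepsilon$ when $\lambda<\infty$, and at most $\omega^2$ when $\lambda=\infty$. This bound is attained if $K$ is neither algebraically closed nor real closed.
\end{theorem}

\begin{proof}
Apply Proposition \ref{jump} over $\hat K$. The numbers $\chi_m$ start at $1$, never decrease, and increase strictly at each limit degree. By Lemma \ref{completion}, $\ell_b(\nu)\le\lambda$ and $\ell(\nu)\le\lambda+\varepsilon$.

Conversely, take the tower $(L_i)$ of Proposition \ref{tower} over $\hat K$. We choose recursively generators $a_i$ of $L_i$ and increasing $\gamma_i\in vK$ such that
\begin{itemize}
\item the ball $B_i=\{y\mid v(y-a_i)>\gamma_i\}$ contains no element of degree less than $[L_i:\hat K]$ over $\hat K$;
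\item $a_{i+1}\in B_i$.
\end{itemize}
This is possible by Lemma \ref{perturb} (1) and the density of generators. The balls are nested and infinite. So a sufficiently saturated elementary extension of the algebraic closure of $\hat K$ contains a transcendental $x$ lying in all of them.

For any $x$ in all the balls, each $a_i$ is a key root over $\hat K$, and $E_m\le\gamma_i$ for $m<[L_i:\hat K]$. By Proposition \ref{jump}, there is a bounded limit degree $n$ with $[L_i:\hat K]<n\le[L_{i+1}:\hat K]$ for each step of the tower. Lemma \ref{completion} gives $\ell_b=\lambda$.

Assume now that $\lambda<\infty$ and $\varepsilon=1$. Choose $c\in\hat K\setminus K$ algebraic over $K$, and $a\in B_\lambda$ separable over $K$. The extension $K(a,c)/K$ is simple, so it has a generator $b\in B_\lambda$. We have
$$
[\hat K(b):\hat K]\le[K(a,c):K(c)]<[K(b):K].
$$
Hence $b$ is a limit of elements of smaller degree over $K$. Take $x\ne b$ with $v(x-b)>vK$. Then $x\in B_\lambda$, and $[K(b):K]$ is an unbounded limit degree. Thus $\ell=\lambda+1$.

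Finally, let $v$ have rank one. The infinite blocks of a complete sequence are those preceding a limit degree and, possibly, the last block. The order type is always at most $\omega^2$, with equality if $\ell=\infty$. Let $\ell<\infty$. If there is an unbounded limit degree, the order type is $\omega\cdot(\ell_b+1)+1$ by Lemma \ref{completion}. If there is none, it is at most $\omega\cdot(\ell_b+1)$, with equality when there are infinitely many key degrees.

It remains to attain the bound when $\lambda<\infty$ and $\varepsilon=0$. By the Artin--Schreier theorem, $K$ has irreducible polynomials of arbitrarily large degree. They stay irreducible over $\hat K$ because $\varepsilon=0$. By Lemma \ref{perturb} (2) we can continue $(L_i)$ to an infinite strictly increasing separable tower. The construction above then gives $\ell_b=\lambda$ and infinitely many key degrees.
\end{proof}

\section{A criterion for the absence of defect}\label{S4}

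From now on, unless stated otherwise, valuations are real valued with residue characteristic $p>0$. Then $K^h$ is dense in $\hat K$, and the finite separable extensions of these two fields correspond, with the same defects. By Lemma \ref{perturb} and the proof of Proposition \ref{tower}, $p^{\lambda(K)}$ is the supremum of these defects. Multiplicativity gives
\begin{equation}\label{finite}
p^{\lambda(K)}=\chi(\hat L/\hat K)\,p^{\lambda(L)}\qquad\text{for $L/K$ finite.}
\end{equation}
Tame base change preserves the defect \cite[Proposition 2.8]{K3}, so
\begin{equation}\label{tame}
\lambda(T)=\lambda(K)\qquad\text{for every tame algebraic extension $T/K^h$.}
\end{equation}

Fix a global field $F_0$ with a discrete valuation of residue characteristic $p$, and $t\in F_0$ with $v(t)=1$ a uniformizer. Let $F$ be the maximal tame extension of $F_0^h$. It is countable, with value group $\Lambda=\Z_{(p)}$ and residue field $k=\overline{\mathbb F}_p$. By \eqref{tame}, $\hat F$ is defectless.

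In characteristic $p$, put $\pi=0$ and $\wp(Z)=Z^p-Z$. In characteristic zero, $F$ contains a primitive $p$-th root of unity $\zeta$, and we use the classical substitute
$$
\pi=\zeta-1,\qquad \wp(Z)=\pi^{-p}\bigl((1+\pi Z)^p-1\bigr).
$$
In that case $p\sim-\pi^{p-1}$, and for $0<j<p$ the coefficient of $Y^j$ in $\wp(c+Y)$ is $\binom pj\pi^{j-p}(1+\pi c)^{p-j}$. Consequently, in either characteristic, if $v(\pi c)>0$ and $v(\pi h)>0$, then
\begin{gather}
\wp(c+Y)-\wp(c)\text{ has integral coefficients and reduces to }Y^p-Y,\label{red}\\
v\bigl(\wp(c+h)-\wp(c)-h^p\bigr)\ge v(h).\label{add}
\end{gather}

Let $M\supset F$ be complete, with residue field $k$ and value group $p^{-e}\Lambda$ for some $e\ge0$. Its absolute Galois group is pro-$p$. Consider the following conditions.
\begin{enumerate}
\item[(P)] There are $\rho>0$ and $\tau\in M^\times$, $v(\tau)\notin p\,vM$, such that every $g\in M^\times$ can be written as $\sum_{j=0}^{p-1}\tau^jh_j^p+r$ with $h_j\in M$ and $v(r)\ge v(g)+\rho$.
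\item[(Q)] For every $b\in M$ with $v(\pi^pb)>0$ there is $c\in M$ such that $v(b-\wp(c))$ is not a negative element of $p\,vM$.
\end{enumerate}
In (P) the non-zero terms $\tau^jh_j^p$ have distinct values, the least of which is $v(g)$.

\begin{lemma}\label{indep}
Let $M'/M$ be an immediate cyclic extension of degree $p$. Then {\rm(Q)} fails. If {\rm(P)} holds, $M'$ embeds over $M$ in every maximal immediate extension $\Omega$ of $M$.
\end{lemma}

\begin{proof}
We can write $M'=M(z)$ with $b=\wp(z)\in M$ and $v(\pi z)>0$; in characteristic zero, scale a Kummer generator so that its residue is $1$. Then $v(\pi^pb)>0$, and the conjugates of $z$ differ by units. So $v(z-c)\le0$ for all $c\in M$. As $M'/M$ is immediate, these values lie in $vM$ and have no maximum. Hence
\begin{equation}\label{dist}
v(b-\wp(c))=p\,v(z-c)\text{ is a negative element of }p\,vM
\end{equation}
for every $c\in M$, and (Q) fails.

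Assume (P) and put $s=\sup_c v(z-c)$. Suppose that $s<0$. Choose $c$ such that $s'=v(z-c)$ satisfies $s'\ge v(z)$ and $\min\{ps'+\rho,s'\}>ps$. Apply (P) to $g=b-\wp(c)$. Since $v(g)\in p\,vM$, we have $v(h_0)=s'$. By \eqref{add},
$$
b-\wp(c+h_0)=\sum_{j=1}^{p-1}\tau^jh_j^p+r',\qquad v(r')>ps .
$$
By \eqref{dist}, the value of the left side lies in $p\,vM$ and is at most $ps$. The sum on the right cannot have such a value. Therefore $s=0$.

Since $\Omega$ is spherically complete, it contains $c^*$ with $v(c^*-c)\ge v(z-c)$ for all $c\in M$. Then $v(z-c^*)\ge0$, so $v(b-\wp(c^*))\ge0$ and $v(\pi c^*)>0$. By \eqref{red} and Hensel's lemma, $\wp(Z)-b$ has a root in $\Omega$.
\end{proof}

\begin{proposition}\label{criterion}
If $M$ satisfies {\rm(P)} and {\rm(Q)}, then $M$ is defectless.
\end{proposition}

\begin{proof}
The field $M$ satisfies (P) and, by Lemma \ref{indep}, has no immediate cyclic extension of degree $p$. Thus any cyclic $M'/M$ of degree $p$ has $vM'=\frac1pvM$. We show that $M'$ inherits these two properties. Induction will then show that every finite Galois extension of $M$ is defectless, which suffices by Lemma \ref{perturb} (2).

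Choose $\sigma\in M'$ with $\sigma^p\sim\tau$. Each $g\in M'$ is a sum $\sum_{l<p}\sigma^lg_l$ with $g_l\in M$ and $v(g)=\min v(\sigma^lg_l)$. Write $g_l=\sum_j\tau^jh_{lj}^p+r_l$ as in (P), and put $H_l=\sum_j\sigma^jh_{lj}$. Then
$$
v(g_l-H_l^p)\ge v(g_l)+\min\{\rho,\ v(p),\ v(\sigma^p/\tau-1)\}.
$$
So $M'$ satisfies (P).

Let $\Omega$ be a maximal immediate extension of $M$. Every proper finite separable extension of $M$ contains a cyclic one of degree $p$, so $\Omega\cap M^{\rm sep}=M$. Hence $\Omega$ and $M^{\rm sep}$ are linearly disjoint over $M$, and $M'\Omega\cap M^{\rm sep}=M'$. The field $M'\Omega$ is maximal, being finite over $\Omega$, and it is immediate over $M'$. By Lemma \ref{indep}, $M'$ has no immediate cyclic extension of degree $p$.
\end{proof}

\section{Fields with bounded defect}\label{S5}

Fix $n\ge1$ and put $q=p^n$. This section is devoted to the proof of the following result.

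\begin{theorem}\label{bounded}
There are an immediate extension $K=\bigcup_{i\ge0}F(u_i)$ of $F$, where $u_0$ is transcendental and each $F(u_{i+1})$ is a finite extension of $F(u_i)$, and a separable extension $L/K$, such that $\hat L/\hat K$ is immediate of degree $q$ and $\hat L$ is defectless. In particular, $\lambda(K)=n$.
\end{theorem}

We shall alternate between extracting $p$-power roots of the variable and translating it by constants; a device of this kind appears in \cite{K1}. The translations will be chosen so that the extension $\theta^q-\theta=u_0$ carries all of the defect.

A {\bf model} $(M,y,\vartheta,w)$ consists of an extension $M/F(y)$ of degree at most $q$, an extension $w$ of the Gauss valuation of $F(y)$, and $\vartheta\in M$ with $w(\vartheta^q-\vartheta-y)>0$. Since $[k(\bar\vartheta):k(\bar y)]=q$, the degree is exactly $q$, the extension $w$ is unique, its value group is $\Lambda$, and its residue field is $k(\bar\vartheta)$.

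For $g\in M^\times$ choose $a\in F$ with $v(a)=w(g)$. Let $d(g)\in\Z$ be the degree (that of the numerator minus that of the denominator) of the residue of $g/a$, as a rational function of $\bar\vartheta$.

\begin{lemma}\label{special}
Let $g\in M^\times$. For all sufficiently small $\gamma>0$, every real valuation $v'$ of $M$ extending $v|_F$ with $v'(y)=-q\gamma$ satisfies
$$
v'(g)=w(g)-d(g)\gamma .
$$
\end{lemma}

\begin{proof}
For $g\in F[y]$ and small $\gamma$, the unique monomial of least $v'$-value is the one of highest degree among those of least $w$-value. This proves the formula on $F(y)$.

The map $w^*=(w,-d)$ is a valuation of $M$ with lexicographically ordered value group $\Lambda\times\Z$. Its restriction to $F(y)$ has value group $\Lambda\times q\Z$, and so has no other extension to $M$. Thus the minimal polynomial $X^e+\sum_{j=1}^e a_jX^{e-j}$ of $g$ over $F(y)$ satisfies $w^*(a_j)\ge jw^*(g)$, with equality for $j=e$. For small $\gamma$ we deduce $v'(a_j)\ge j(w(g)-d(g)\gamma)$, with equality for $j=e$. The Newton polygon gives the result.
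\end{proof}

Given a model and $c\in F$ with $v(c)<0$, we say that a real valuation $v'$ of $M$ {\bf passes through} $c$ if it extends $v|_F$ and $y\sim c^q$ for $v'$.

\begin{proposition}\label{step}
Let $(M_0,u,\theta,w)$ be a model and $S\subset M_0^\times$ a finite set. There are $N\ge1$ and a model $(M,y,\vartheta,w)$, with $y^{q^N}=u$ and $M=M_0(y)$, having the following property. Let $\gamma\in\Lambda\setminus p\Lambda$ be positive and small enough, let $c\in F$ have value $-\gamma$, and let $v'$ pass through $c$. Then $v'(\vartheta)=-\gamma$, $v'(\vartheta^q-\vartheta-y)>0$, and for all $g\in S$:
\begin{enumerate}
\item[(a)] $g\sim a_g$ for $v'$, where $a_g\in F$ is independent of $v'$;
\item[(b)] $v'(g-\sum_{j<p}t^jh_j^p)\ge v'(g)+\frac12$ for some $h_j\in M$;
\item[(c)] if $w(\pi^pg)>0$, there is $z\in M$ such that $v'(g-\wp(z))$ is not a negative element of $p\Lambda$.
\end{enumerate}
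\end{proposition}

\begin{proof}
Put $y_0=u$, choose $y_j$ with $y_j^q=y_{j-1}$, and extend $w$ to the union $M_\infty$ of the fields $M_j=M_0(y_j)$. Let $\vartheta_j=\theta-y_1-\dots-y_j$. In the residue field, $\bar y_j=\bar\theta^{1/q^{j-1}}-\bar\theta^{1/q^j}$, so $\bar\vartheta_j=\bar\theta^{1/q^j}$. Thus each $(M_j,y_j,\vartheta_j,w)$ is a model.

The field $F_0(y_1,y_2,\dots)$ has value group $\Z$ and perfect residue field. Its finite extension $D\subset M_\infty$ generated by $S$ and $\pi$ therefore has perfect residue field and cyclic value group contained in $\Lambda$. So every element of $D^\times$ is equivalent to some $t^jh^p$ with $h\in D$ and $0\le j<p$, where $j=0$ if its value lies in $p\Lambda$.

Fix $g\in S$. Subtract such terms from $g$ repeatedly. By discreteness, the remainder has value at least $w(g)+1$ after finitely many steps. As $v(p)\ge1$, collecting the terms with the same $j$ gives
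\begin{equation}\label{wP}
\textstyle w\bigl(g-\sum_{j<p}t^jh_j^p\bigr)\ge w(g)+1,\qquad h_j\in D .
\end{equation}

Suppose that $w(\pi^pg)>0$. Start with $z=0$ and write $b=g-\wp(z)$. As long as $w(b)$ is a negative element of $p\Lambda$, choose $h\in D$ with $h^p\sim b$ and replace $z$ by $z+h$. The inequality $w(\pi z)>0$ is preserved, and $w(b)$ increases by \eqref{add}. After finitely many steps, either $w(b)$ is negative and not in $p\Lambda$, or $w(b)\ge0$.

Choose $N$ so that all these elements, for all $g\in S$, lie in $M_{N-1}$. Put $(M,y,\vartheta)=(M_N,y_N,\vartheta_N)$. In the first alternative $q$ divides $d(b)$, because $M_{N-1}$ has residue field $k(\bar\vartheta^q)$. In the second, \eqref{red} shows that adding an integral $h\in M$ to $z$ subtracts $\bar h^p-\bar h$ from $\bar b$. Taking monomials in $\vartheta$ for $h$, we can lower the degree of $\bar b$ as long as it is a positive multiple of $p$. So we may assume that one of the following holds:
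\begin{equation}\label{cases}
\begin{aligned}
&w(b)\in\Lambda\setminus p\Lambda\text{ and }p\mid d(b);\\
&w(b)=0\text{ and }p\nmid d(b);\\
&b=0\text{ or }w^*(b)\ge0 .
\end{aligned}
\end{equation}
Finally, choose $a\in F$ such that $w^*\bigl(g/(a\vartheta^{d(g)})-1\bigr)>0$.

Now apply Lemma \ref{special} to the finitely many elements involved. For small $\gamma$ we get $v'(\vartheta)=-\gamma$ and $v'(\vartheta^q-\vartheta-y)>0$. Hence $\vartheta^q\sim y\sim c^q$, and $\vartheta\sim c$ because the residue characteristic is $p$. This gives (a) with $a_g=ac^{d(g)}$. Assertion (b) follows from \eqref{wP}. In the first two cases of \eqref{cases} we have $v'(b)=w(b)-d(b)\gamma\notin p\Lambda$, and in the third $v'(b)\ge0$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
We construct models $(L_i,u_i,\theta_i,w_i)$ recursively, beginning with $L_0=F(\theta_0)$ and $u_0=\theta_0^q-\theta_0$. Each $L_i^\times$ is countable, and we enumerate it as soon as it is defined. Let $S_i$ consist of the first $i$ elements of each of $L_0^\times,\dots,L_i^\times$.

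Apply Proposition \ref{step} to the $i$-th model and $S_i$. We obtain $N_i$ and $(M,y,\vartheta,w)$. Choose $\gamma_i$ and $c_i$ as in that proposition, with $q\gamma_i<1$ and, if $i>0$, with $q^{N_i}\gamma_i<\gamma_{i-1}$. Put
$$
L_{i+1}=M,\qquad u_{i+1}=y-c_i^q+c_i,\qquad\theta_{i+1}=\vartheta-c_i ,
$$
and let $w_{i+1}$ extend the Gauss valuation in the variable $u_{i+1}$.

A real valuation $v'$ of $L_{i+1}$ extending $v|_F$ passes through $c_i$ if and only if $v'(u_{i+1})>-q\gamma_i$. In particular, $w_{i+1}$ does. We have
$$
\theta_{i+1}^q-\theta_{i+1}-u_{i+1}=\bigl((\vartheta-c_i)^q-\vartheta^q+c_i^q\bigr)+(\vartheta^q-\vartheta-y).
$$
For $w_{i+1}$, the first bracket has value at least $v(p)-q\gamma_i>0$, and the second has positive value. So we have a new model.

Put $L=\bigcup L_i$ and $K=\bigcup F(u_i)$. Then $L=K(\theta_0)$ is separable of degree $q$ over $K$. If $i>0$ and $v'$ passes through $c_i$, then
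$$
v'(u_i)=-q^{N_i+1}\gamma_i>-q\gamma_{i-1},
$$
so its restriction to $L_i$ passes through $c_{i-1}$. Hence $w_j|_{L_{i+1}}$ passes through $c_i$ for all $j>i$. By (a), the sequence $w_j(g)$ is eventually constant for every $g\in L^\times$. Its limit is a valuation $v$ of $L$ whose restriction to $L_{i+1}$ passes through $c_i$ for every $i$. By (a) again, $L/F$ is immediate.

Let $g\in L^\times$. For large $j$, its minimal polynomial over $K$ is also its minimal polynomial over $F(u_j)$. As $w_j$ is the only extension of its restriction to $F(u_j)$, the Newton polygon of this polynomial for $w_j$ has a single side. The same then holds for $v$. Thus $v|_K$ has a unique extension to $L$, and $[\hat L:\hat K]=q$ by separability.

Each $g\in L^\times$ lies in $S_i$ and satisfies $w_i(g)=v(g)$ for large $i$. So (b) and (c) give (P), with $\tau=t$ and $\rho=\frac12$, and (Q) for the elements of $L$. Both conditions pass to $\hat L$ by density. By Proposition \ref{criterion}, $\hat L$ is defectless, and \eqref{finite} gives $\lambda(K)=n$.
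\end{proof}

\section{Finitely generated fields}\label{S6}

The field $K$ of Theorem \ref{bounded} is not finitely generated, but $\lambda$ depends only on the completion. The next lemma is a variant of a result of Iovita and Zaharescu \cite{IZ}.

\begin{lemma}\label{generator}
Let $K$ be a countable rank one valued field, algebraic over a subfield $K_1$, and suppose that all finite subextensions of $K/K_1$ are simple. Then $K_1(z)$ is dense in $\hat K$ for some $z\in\hat K$ transcendental over $K_1$.
\end{lemma}

\begin{proof}
For $g\in K$ and $r\in\N$, consider the set of $z\in\hat K$ such that $v(f(z)-g)>r$ for some $f\in K_1[X]$. It is open. It is dense, because each $z_0\in K$ is a limit of generators of $K_1(z_0,g)$. By Baire's theorem, some $z$ lies in all these sets and outside the countable set of elements algebraic over $K_1$.
\end{proof}

We next show that intermediate values of $\lambda$ cannot occur in dimension two. To treat both characteristics at once we pass to a residue field of an ultrapower, as is done for perfectoid fields in \cite{JK}.

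\begin{lemma}\label{typefour}
Let $M=\hat F(y)$, with $y$ transcendental over $\hat F$. Assume that $Mv=k$ and that $(vM:\Lambda)$ is finite. Then $\lambda(M)=\infty$.
\end{lemma}

\begin{proof}
Since $\hat F$ is defectless, each key degree $m$ of $y$ over $\hat F$ satisfies $m=\dim_{\gr F}G_m\le(vM:\Lambda)$. Let $m$ be the last one. Then $E_m$ is cofinal in the set of all $v(y-a)$ with $a$ algebraic over $\hat F$. Its supremum $s$ is finite by Lemma \ref{perturb} (1). It is not attained, because $y$ generates an immediate extension of the algebraic closure of $\hat F$.

Fix a non-principal ultrafilter on $\N$, and take all limits along it. For a real valued field $N$, let $\kappa(N)$ be the ring of sequences $(g_i)$ in $N$ with $\lim v(g_i)\ge0$, modulo those with $\lim v(g_i)>0$. This is the residue field of the ultrapower $N^*$ for the coarsening defined by the convex subgroup $H$ of infinitesimal values. It has characteristic $p$, and $\kappa(M)=\kappa(\hat M)$.

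Suppose that $\lambda(M)<\infty$. By \eqref{finite}, some finite extension $N$ of $\hat M$ is defectless. So is the henselian field $N^*$, since each of its finite extensions is an ultraproduct of extensions of $N$ and inherits a valuation basis. Hence $\kappa(N)$ is defectless for the induced valuation, as one sees by lifting its finite extensions to extensions of $N^*$ of the same degree. The induced valuation has perfect residue field and value group $H$. Therefore
$$
[\kappa(N):\kappa(N)^p]=(H:pH)\le(vN:p\,vN)=p .
$$
The extension $\kappa(N)/\kappa(M)$ is finite, so we also have
\begin{equation}\label{pdeg}
[\kappa(M):\kappa(M)^p]\le p .
\end{equation}

Let $\partial_j$ be the Hasse derivatives with respect to $y$. For a polynomial $f$ of level $e$, expand $f(y+T)/f(y)=\prod(1+T/(y-c))$, where $c$ runs over the roots. We find
\begin{equation}\label{hasse}
v(\partial_jf)\ge v(f)-je,
\end{equation}
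with equality when $j$ is the number of roots with $v(y-c)=e$, counted with multiplicity. Dividing such power series in $T$ gives $v(\partial_jg)\ge v(g)-js$ for all $g\in M$. Choose $r_i\in F$ with $v(r_i)\to s$. Then $(g_i)\mapsto(r_i^j\partial_jg_i)$ defines an additive operator $D_j$ on $\kappa(M)$.

Take polynomials $f_i$ of degree $m$ whose levels tend to $s$, scaled by elements of $F$ so that $v(f_i)\to0$. The case of equality in \eqref{hasse} shows that $D_j\ne0$ for some $1\le j\le m$. By the Leibniz rule, the first non-zero $D_j$ with $j\ge1$ is a derivation $D$.

Now take a polynomial $f$ with $v(f)\notin p\,vM$, and $c_i\in F$ with $v(c_i^pf)\to0$. The class $\tau$ of $(c_i^pf)$ is not a $p$-th power in $\kappa(M)$, since otherwise some $v(c_i^pf)$ would lie in $p\,vM$. Also $D\tau=0$, because $f$ is constant or has level less than $s$. So $D$ vanishes on $\kappa(M)^p(\tau)$, which is all of $\kappa(M)$ by \eqref{pdeg}. This is a contradiction.
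\end{proof}

\begin{theorem}\label{fg}
Let $K$ be a finitely generated field of Kronecker dimension $d\ge1$. As $v$ runs over the non-trivial valuations of $K$, of any rank and residue characteristic, the set of values of $\lambda(K)$ is
$$
\{0\}\ \text{ if }d=1,\qquad\{0,\infty\}\ \text{ if }d=2,\qquad\N_0\cup\{\infty\}\ \text{ if }d\ge3 .
$$
Each of these values is taken at a valuation of rank one.
\end{theorem}

\begin{proof}
If $d=1$, then $\hat K$ is a local field and is defectless.

\smallskip
\emph{No other values occur for $d=2$.} If $v$ has rank two, the residue field of its rank one coarsening is a global field. The henselization of that field has infinite degree over it. Its finite subextensions lift to immediate extensions of $\hat K$ of the same degrees, so $\lambda=\infty$. In rank one and residue characteristic zero, $\lambda=0$.

Let $v$ have rank one and residue characteristic $p$. Take $F_0=\Q$, or $F_0=\mathbb F_p(t)\subset K$ with $v(t)>0$. Then $K$ is finite over some $F_0(y)$. Suppose that $vK$ has rational rank two or that $Kv$ is transcendental over $\mathbb F_p$. The Generalized Stability Theorem \cite{K4} says that a function field over a defectless field is defectless if equality holds in Abhyankar's inequality. So $\lambda=0$ in these cases, and we may assume that $vK\subset\Q$ and $Kv\subset k$.

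Suppose that $vK$ is $p$-divisible and $\lambda<\infty$. Some finite extension $N$ of $\hat K$ is defectless. It has $p$-divisible value group and perfect residue field, so all its finite extensions are tame. Thus $TN$ is algebraically closed, where $T$ is the maximal tame extension of $\hat K$. The field $T$ is not real closed, as it contains all roots of unity of order prime to $p$. By the Artin--Schreier theorem it is algebraically closed, and $\lambda=0$.

If $vK$ is not $p$-divisible, then $vK\subset p^{-e}\Lambda$ for some $e$. Form $K\hat F$ in the completion of the tame extension $K^hF$ of $K^h$. Its value group lies in $p^{-e}\Lambda$, its residue field is $k$, and $\lambda(K\hat F)=\lambda(K)$ by \eqref{tame}. If $y$ is algebraic over $\hat F$, this number is $0$. Otherwise it is $\infty$, by Lemma \ref{typefour} and \eqref{finite}.

\smallskip
\emph{All the listed values occur.} Let $d\ge2$. Write $K=F_0(x_1,\dots,x_{d-1},\xi)$, where $F_0$ is $\Q$ or a rational function field in one variable over $\mathbb F_p$, and $\xi$ has a separable monic minimal polynomial $P\in F_0[x_1,\dots,x_{d-1}][Z]$. After translating the $x_i$ by elements of $F_0$, we may assume that $P(0,Z)$ is separable. Give $F_0$ a discrete valuation unramified in the splitting field of $P(0,Z)$, and define $t$ and $F$ as in \S\ref{S4}. Then $P(0,Z)$ splits in $F$.

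For each $n\in\N_0\cup\{\infty\}$ we choose a complete field $C_n\supset F$ with $\lambda(C_n)=n$. Let $C_0=\hat F$. For $0<n<\infty$, let $C_n$ be the completion of the field $\bigcup F(u_i)$ of Theorem \ref{bounded}.

For $n=\infty$, recall that $\operatorname{Gal}(F^{\rm sep}/F)$ is a free pro-$p$ group of infinite rank \cite[(7.5.1)]{NSW}. Let $F'$ be the fixed field of a non-trivial element. Both $F'/F$ and $F^{\rm sep}/F'$ are infinite. Finite separable extensions of $F$ are totally ramified, so $vF'=\Q$. All finite extensions of $F'$ are therefore immediate, and we take $C_\infty=\widehat{F'}$.

Apply Lemma \ref{generator} with $K_1=F_0$ if $n\in\{0,\infty\}$, and with $K_1=F_0(u_0)$ otherwise. In the second case each finite subextension lies in some $K_1(a,u_i)$ with $a\in F$ separable over $K_1$, and so is simple. We obtain a dense subfield of $C_n$ which is purely transcendental over $F_0$, on one generator in the first case and on two in the second.

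For the values of $n$ in the statement, the number of generators is at most $d-1$. Since $C_n$ is uncountable, we can complete them to algebraically independent elements $z_1,\dots,z_{d-1}$. Multiply these by a high power of $t$. By Hensel's lemma, $P(z_1,\dots,z_{d-1},Z)$ then has a root in $C_n$. This embeds $K$ as a dense subfield of $C_n$, and the induced valuation has $\lambda(K)=n$.
\end{proof}

The valuations just constructed have $\varepsilon(K)=1$, since $\hat K$ contains the infinite algebraic extension $F$ of $F_0$. Theorem \ref{main} now gives:

\begin{corollary}
Let $K$ be finitely generated of Kronecker dimension at least three, and let $n\ge1$. There is a rank one valuation of $K$ for which the greatest order type of a complete sequence of key polynomials, over all extensions to $K(x)$, is exactly $\omega\cdot n+1$.
\end{corollary}

\begin{thebibliography}{99}\small

\bibitem{AGNR} M. Alberich-Carrami\~nana, J. Gu\`ardia, E. Nart, J. Ro\'e, \emph{Valuations with infinite limit-depth}, arXiv:2204.03365.

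\bibitem{B} N. Bourbaki, \emph{Commutative Algebra}, Chapters 1--7, Springer, 1989.

\bibitem{DMS} J. Decaup, W. Mahboub, M. Spivakovsky, \emph{Abstract key polynomials and comparison theorems with the key polynomials of Mac Lane--Vaqui\'e}, Illinois J. Math. 62 (2018).

\bibitem{EP} A. J. Engler, A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{HMOS} F. J. Herrera Govantes, W. Mahboub, M. A. Olalla Acosta, M. Spivakovsky, \emph{Key polynomials for simple extensions of valued fields}, arXiv:1406.0657.

\bibitem{IZ} A. Iovita, A. Zaharescu, \emph{Completions of r.a.t.-valued fields of rational functions}, J. Number Theory 50 (1995).

\bibitem{JK} F. Jahnke, K. Kartas, \emph{Beyond the Fontaine--Wintenberger theorem}, arXiv:2304.05881.

\bibitem{K1} F.-V. Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symbolic Logic 66 (2001).

\bibitem{K2} F.-V. Kuhlmann, \emph{Value groups, residue fields and bad places of rational function fields}, Trans. Amer. Math. Soc. 356 (2004).

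\bibitem{K3} F.-V. Kuhlmann, \emph{A classification of Artin--Schreier defect extensions and characterizations of defectless fields}, Illinois J. Math. 54 (2010).

\bibitem{K4} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{KR} F.-V. Kuhlmann, A. Rzepka, \emph{The valuation theory of deeply ramified fields and its connection with defect extensions}, arXiv:1811.04396.

\bibitem{ML} S. Mac Lane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936).

\bibitem{MN} M. de Moraes, J. Novacoski, \emph{Limit key polynomials as $p$-polynomials}, arXiv:2009.04349.

\bibitem{Na} E. Nart, \emph{MacLane--Vaqui\'e chains of valuations on a polynomial ring}, arXiv:1911.01714.

\bibitem{NN1} E. Nart, J. Novacoski, \emph{The defect formula}, arXiv:2207.11119.

\bibitem{NN2} E. Nart, J. Novacoski, \emph{Minimal limit key polynomials}, arXiv:2311.13558.

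\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of Number Fields}, second edition, Springer, 2008.

\bibitem{No} J. Novacoski, \emph{Key polynomials and minimal pairs}, J. Algebra 523 (2019).

\bibitem{NS} J. Novacoski, M. Spivakovsky, \emph{Key polynomials and pseudo-convergent sequences}, J. Algebra 495 (2018).

\bibitem{V1} M. Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{V2} M. Vaqui\'e, \emph{Famille admissible de valuations et d\'efaut d'une extension}, J. Algebra 311 (2007).

\end{thebibliography}

\end{document}
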